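# A short proof of the Mautner–Riche equivalence between parity sheaves and tilting exotic sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mautner and Riche proved that Iwahori-constructible parity complexes on an affine Grassmannian are equivalent to tilting exotic sheaves on the Springer resolution of the dual group. We give a short proof. A single formal argument embeds the deformed Bott–Samelson objects of both sides fully faithfully in a category of modules over a polynomial ring. The geometric input is one computation on $\mathbb P^1$ for each side. The characteristic need not be good.

## 1. Introduction

### 1.1 Setting

We use the conventions of [MR18]. All sheaf functors are derived.

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and let $G$ be a connected reductive group over $k$ with simply connected derived group. We assume $p\ne2$ if $G$ has a factor of type $F_4$, and $p\neq3$ if it has a factor of type $G_2$. These two exclusions come from the arXiv version of [BR12], quoted in (A) below. We make no other use of them.

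Fix a maximal torus $T$ and a Borel subgroup $B=TU$, and let $\mathfrak t,\mathfrak b,\mathfrak n$ be the Lie algebras of $T,B,U$. The roots of $B$ are negative. Let $X=X^*(T)$, let $W$ be the Weyl group, and let $W_{\rm aff}=W\ltimes X$, with length function $\ell$ and length-zero subgroup $\Omega$. A simple reflection is *finite* if it lies in $W$, and *affine* otherwise. Let $w_\lambda$ be the shortest element of $Wt_\lambda$, and put $\ell(\lambda)=\ell(w_\lambda)$. The rule $Wt_{\lambda\cdot w}=Wt_\lambda w$ defines a right action of $W_{\rm aff}$ on $X$.

The braid group $\mathbb B$ has generators $T_w$ ($w\in W_{\rm aff}$), with $T_vT_w=T_{vw}$ when lengths add. It is generated by the finite $T_s$ and the $T_{t_\lambda}$ with $\lambda$ dominant. We write $b\mapsto\bar b$ and $b\mapsto\ell(b)$ for the homomorphisms sending $T_w$ to $w$ and to $\ell(w)$.

Consider
$$\tilde{\mathcal N}=\{(\zeta,gB):\zeta|_{g\mathfrak b}=0\}\ \overset{i}{\hookrightarrow}\ \tilde{\mathfrak g}=\{(\zeta,gB):\zeta|_{g\mathfrak n}=0\}\ \subset\ \mathfrak g^*\times G/B,$$
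where $z\in\mathbb G_m$ scales $\zeta$ by $z^{-2}$. Write $D(-)=D^b\mathrm{Coh}^{G\times\mathbb G_m}(-)$, and let $\langle1\rangle$ be the twist by the tautological character of $\mathbb G_m$.

Let $\check G\supset\check B\supset\check T$ be the complex dual group, $\mathrm{Gr}$ its affine Grassmannian, and $\check I$ the Iwahori subgroup determined by $\check B$. Let $i_\lambda:\mathrm{Gr}_\lambda\to\mathrm{Gr}$ be the inclusion of the $\check I$-orbit through the $\check T$-fixed point $L_\lambda$. Then $\dim\mathrm{Gr}_{-\lambda}=\ell(\lambda)$.

The following three published results define the objects in the theorem. Apart from standard facts about reductive groups, equivariant sheaves, convolution and duality, they are all that we quote.

**(A) The braid group action** ([Ri08], [BR12, §1]; normalized as in [MR16, §§3.3, 4.1]). The group $\mathbb B$ acts on the right on $D(\tilde{\mathfrak g})$ and $D(\tilde{\mathcal N})$, up to isomorphism of functors. The actions commute with $\langle1\rangle$ and $i^*$. For dominant $\lambda$, the element $T_{t_\lambda}$ acts by tensoring with $\mathcal O(\lambda)$.

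For a finite simple reflection $s$ with minimal parabolic $P\supset B$, let
$$\mathcal Z=\{((\zeta,gB),(\zeta,g'B))\in\tilde{\mathfrak g}\times\tilde{\mathfrak g}: gP=g'P\},$$
with projections $\pi_1,\pi_2$, and put $\Xi_s=\pi_{1*}\pi_2^*\langle-1\rangle$. Then $\mathcal O\,T_s\cong\mathcal O\langle-1\rangle$, and there are functorial distinguished triangles
$$F\langle1\rangle\to\Xi_sF\to FT_s\to,\qquad FT_s^{-1}\to\Xi_sF\to F\langle-1\rangle\to. \tag{1}$$
They come from restricting functions to the two components of $\mathcal Z$. The map $\Xi_sF\to F\langle-1\rangle$ is restriction to the diagonal.

**(B) Exotic sheaves** ([Be06], [MR16, §§2–3]). The objects $\Delta^\lambda=\mathcal O\,(T_{w_\lambda^{-1}})^{-1}$ and $\nabla^\lambda=\mathcal O\,T_{w_\lambda}$ of $D(\tilde{\mathcal N})$ satisfy
$$\mathrm{Hom}(\Delta^\lambda,\nabla^\mu\langle n\rangle[j])=\begin{cases}k&\lambda=\mu,\ n=j=0,\\0&\text{otherwise.}\end{cases}\tag{2}$$
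They are the standard and costandard objects of the heart of the exotic t-structure. This heart is a graded highest weight category, for an order on $X$ refining the Bruhat order on the $w_\lambda$. Let $\mathrm{Tilt}$ be its category of tilting objects. The indecomposable ones are the $\mathcal T^\lambda\langle n\rangle$, where $\mathcal T^\lambda$ has highest standard factor $\Delta^\lambda$.

**(C) Parity sheaves** [JMW14]. The category $\mathrm{Parity}$ of $\check I$-constructible parity complexes of $k$-vector spaces on $\mathrm{Gr}$ is Krull–Schmidt. Its indecomposable objects are the $\mathcal E_\lambda[n]$, where $\mathcal E_\lambda$ is supported on $\overline{\mathrm{Gr}_\lambda}$ and restricts to $k[\dim\mathrm{Gr}_\lambda]$ on $\mathrm{Gr}_\lambda$.

### 1.2 The theorem

**Theorem.** *There is an equivalence of additive categories $\Theta:\mathrm{Parity}\to\mathrm{Tilt}$ such that:*

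1. *$\Theta\circ[1]\cong\langle-1\rangle\circ\Theta$;*
2. *for all $\mathcal E$, $\lambda$ and $m$,*
$$(\Theta\mathcal E:\Delta^\lambda\langle m\rangle)=\dim H^{m-\dim \mathrm{Gr}_{-\lambda}}(\mathrm{Gr}_{-\lambda},i_{-\lambda}^*\mathcal E),$$
$$(\Theta\mathcal E:\nabla^\lambda\langle m\rangle)=\dim H^{m-\dim \mathrm{Gr}_{-\lambda}}(\mathrm{Gr}_{-\lambda},i_{-\lambda}^!\mathcal E);$$
3. *$\Theta\mathcal E_\lambda\cong\mathcal T^{-\lambda}$.*

### 1.3 Earlier proofs

Mautner and Riche [MR18, Theorem 1.1] proved this for products of general linear groups and simply connected quasi-simple groups, with $p$ very good for the quasi-simple factors. Following Dodd's work in characteristic zero [Do11], they compare both sides with Soergel modules.

- On the constructible side they use loop rotation, the rational equivariant cohomology ring of $\mathrm{Gr}$, and a version of Ginzburg's full faithfulness theorem.
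- On the coherent side they use the Kostant slice and the regular centralizer over a localization of $\mathbb Z$ [Ri17].

Achar and Rider [AR16] gave an independent proof. It uses the geometric Satake equivalence, their earlier paper [AR15], and the perversity of spherical parity sheaves. For the full range of good primes they rely on [MR18] for that last input.

Later, Abe described parity sheaves on partial flag varieties by bimodules with a generic decomposition [Ab21, Ab20]. Bezrukavnikov and Riche related such bimodules to the regular centralizer [BR22]. Coherent realizations of the whole affine Hecke category appear in [Lo23, BR24]. They use localization for Harish-Chandra bimodules, with a lower bound on $p$ given essentially by the Coxeter number.

### 1.4 What is new

We prove full faithfulness once, for both sides, by the five lemma and an adjunction (Proposition 3.2). On the coherent side we restrict sheaves to an explicit linear section of $\tilde{\mathfrak g}\to\mathfrak t^*$. Wall-crossing along this section reduces to the $SL_2$ identity (5).

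The proof works directly over $k$. It needs no Kostant slice, regular centralizer, integral forms, loop rotation, cohomology ring of $\mathrm{Gr}$, or geometric Satake equivalence. It uses no result of [MR18].

It also covers bad primes, apart from the two exclusions above. To my knowledge those cases are new. This does not conflict with the failure of the Mirković–Vilonen conjecture at bad primes: that application also needs the description of $\mathcal T^\lambda$ for dominant $\lambda$, which [MR16] proves only for good $p$.

Several ideas are borrowed:

- The overall strategy, and the use of adjunction to reduce to a unit object, go back to Soergel [So90].
- Recording a generic weight decomposition follows [AJS94], [Fi11] and especially [Ab21]. Our constructible half is a variant of [Ab20, Theorem 3.1].
- The deformation to $\tilde{\mathfrak g}$ and the coherent Bott–Samelson objects come from [Do11, MR16, MR18]. Lemmas 3.1 and 5.1 reprove facts used there.
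- Elements of the form $e+\xi$ go back to Kostant, and appear in connection with $\mathrm{Gr}$ in [YZ11].

## 2. Modules with weights

Let $R=\mathrm{Sym}(\mathfrak t)=\mathcal O(\mathfrak t^*)$, with $\mathfrak t$ in degree 2, and let $K$ be its fraction field. For graded modules put $(M\langle1\rangle)_n=M_{n-1}$. In any category with a shift $\langle 1\rangle$, put
$$\mathrm{Hom}^d(F,F')=\mathrm{Hom}(F,F'\langle-d\rangle),\qquad \mathrm{Hom}^\bullet=\textstyle\bigoplus_d\mathrm{Hom}^d.$$

For a root $\beta$, let $h_\beta=d\beta^\vee(1)\in\mathfrak t$. Since the derived group is simply connected, some character pairs to 1 with $\beta^\vee$. Hence $h_\beta\neq0$ in every characteristic.

The group $W_{\rm aff}$ acts on $R$ through $W$. If a simple reflection $s$ has image $s_\beta$ in $W$, put $h_s=h_\beta$; the sign will not matter. Then $s(h_s)=-h_s$, and $s(f)\equiv f \pmod{h_s}$ for all $f\in R$.

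Let $\mathcal A$ be the category of finitely generated graded $R$-modules $M$ with a decomposition of $K$-vector spaces
$$K\otimes_RM=\bigoplus_{\lambda\in X}M^\lambda.$$
We call $M^\lambda$ the part of *weight* $\lambda$. Morphisms are graded module maps that preserve weights. Each $\mathrm{Hom}^d$ is finite-dimensional over $k$. Let $R_\lambda$ denote $R$ placed in weight $\lambda$.

For $w\in W_{\rm aff}$, let $Mw$ be the graded vector space $M$, with $f\in R$ acting as $w(f)$ and with $(Mw)^{\lambda\cdot w}=M^\lambda$. This defines a right action on $\mathcal A$.

For a simple reflection $s$ and an $R$-free object $M$, put
$$\theta_sM=\{(m,m')\in M\oplus Ms:\ m-m'\in h_sM\}\,\langle-1\rangle,$$
with the weights of $M\oplus Ms$. Up to shift it is an extension of $Ms$ by $h_sM$, so it is free. If $s=wtw^{-1}$ with $t$ simple, then $w(h_t)=\pm h_s$, and therefore
$$\theta_sM=\bigl(\theta_t(Mw)\bigr)w^{-1}.\tag{3}$$

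**Lemma 2.1.** *If $M$ and $N$ are free, then $\dim\mathrm{Hom}^d(\theta_sM,N)\le\dim\mathrm{Hom}^d(M,\theta_sN)$.*

*Proof.* Put $h=h_s$. Given $\phi\in\mathrm{Hom}^d(\theta_sM,N)$, define
$$\phi^\sharp(m)=\bigl(\phi(hm,0),\ \phi(0,hm)\bigr)\in N\oplus Ns.$$
This map preserves weights. It is $R$-linear because $(0,hfm)=s(f)\cdot(0,hm)$. Its two entries differ by $\phi(hm,-hm)=h\,\phi(m,m)$, so it defines a map $M\to\theta_sN$, which has degree $d$.

The elements $(hm,0)$ and $(0,hm)$ span $K\otimes\theta_sM$, and $N$ is torsion-free. So $\phi\mapsto\phi^\sharp$ is injective. ∎

## 3. The formal argument

A *model* consists of the following data:

- a triangulated category $\mathsf D$ with a triangulated autoequivalence $\langle1\rangle$, such that the spaces $\mathrm{Hom}^\bullet$ are graded $R$-modules and composition is bilinear;
- an object $\mathbf 1$;
- a right action of $\mathbb B$ (up to isomorphism) and an endofunctor $\Xi_s$ for each simple reflection $s$, all triangulated and commuting with $\langle1\rangle$;
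- an $R$-linear cohomological functor $V:\mathsf D\to\mathcal A$ commuting with $\langle1\rangle$.

Put $\nabla(w)=\mathbf 1\,T_w$ and $\Delta(w)=\mathbf 1\,(T_{w^{-1}})^{-1}$. Write $\nabla_\lambda=\nabla(w_\lambda)$ and $\Delta_\lambda=\Delta(w_\lambda)$; these coincide when $\ell(\lambda)=0$. We require four axioms.

**(M1)** $\mathbf 1\,T_s\cong\mathbf 1\langle-1\rangle$ for finite $s$. For every simple $s$, the functor $\Xi_s$ is self-adjoint and there are triangles (1).

**(M2)** $V\nabla_\mu\cong R_\mu\langle-\ell(\mu)\rangle$. If $\ell(\lambda)=0$, then $\mathrm{Hom}^\bullet(\nabla_\lambda,\nabla_\mu)$ is free on the identity for $\mu=\lambda$, and is zero otherwise.

**(M3)** The functor $V$, and the functors $\mathrm{Hom}^\bullet(\nabla_\lambda,-)$ with $\ell(\lambda)=0$, send $\nabla_\mu[j]$ to a module concentrated in degrees $\equiv\ell(\mu)+j\pmod 2$.

**(M4)** $V\Xi_sF\cong\theta_sVF$, naturally on the objects $F$ with $VF$ free.

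A *word* is a tuple $\mathbf x=(\omega;s_1,\dots,s_r)$ with $\omega\in\Omega$ and each $s_j$ simple. Put
$$\mathcal B_{\mathbf x}=\Xi_{s_r}\cdots\Xi_{s_1}(\mathbf 1\,T_\omega),\qquad M_{\mathbf x}=\theta_{s_r}\cdots\theta_{s_1}R_{0\cdot\omega}.$$
By (M2) and (M4), $V\mathcal B_{\mathbf x}\cong M_{\mathbf x}$. This module is free and does not depend on the model.

**Lemma 3.1.** *The object $\mathcal B_{\mathbf x}$ is an iterated extension of objects $\Delta_\mu\langle n\rangle$, and also an iterated extension of objects $\nabla_\mu\langle n\rangle$, always with $n+\ell(\mu)\equiv r\pmod 2$. The two lists of pairs $(\mu,n)$ depend only on $\mathbf x$, not on the model. If $\mathbf x$ is a reduced expression for $w_\lambda$, each list contains $(\lambda,0)$ once, and all its other entries have $\ell(\mu)<r$.*

*Proof.* Apply (1) to $\nabla(w)$ and $\Delta(w)$. If $ws>w$, we get triangles
$$\nabla(w)\langle1\rangle\to\Xi_s\nabla(w)\to\nabla(ws)\to,\qquad \Delta(ws)\to\Xi_s\Delta(w)\to\Delta(w)\langle-1\rangle\to.$$
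If $ws<w$, we get
$$\nabla(ws)\to\Xi_s\nabla(w)\to\nabla(w)\langle-1\rangle\to,\qquad \Delta(w)\langle1\rangle\to\Xi_s\Delta(w)\to\Delta(ws)\to.$$
So $\Xi_s$ replaces a factor labelled $(w,n)$ by two factors, labelled $(ws,n)$ and $(w,n\pm1)$. In both, the parity of $n+\ell(w)$ has changed.

Start from $\nabla(\omega)=\Delta(\omega)$ and iterate. At the end, write each $w$ as $vw_\mu$ with $v\in W$. Lengths add in this product, so (M1) gives $\nabla(w)\cong\nabla_\mu\langle-\ell(v)\rangle$ and $\Delta(w)\cong\Delta_\mu\langle\ell(v)\rangle$. This proves the first two claims. The last holds because only the full subword of a reduced word has a product of length $r$. ∎

**Proposition 3.2.** *In any model, and for all words $\mathbf x,\mathbf y$, the map*
$$V:\mathrm{Hom}^\bullet(\mathcal B_{\mathbf x},\mathcal B_{\mathbf y})\to\mathrm{Hom}^\bullet(V\mathcal B_{\mathbf x},V\mathcal B_{\mathbf y})$$
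*is bijective.*

*Proof.* We induct on the number of reflections in $\mathbf x$, for all $\mathbf y$ at once.

*Base case.* Here $\mathcal B_{\mathbf x}=\nabla_\lambda$ with $\ell(\lambda)=0$. Put
$$A(F)=\mathrm{Hom}^\bullet(\nabla_\lambda,F),\qquad A'(F)=\mathrm{Hom}^\bullet(R_\lambda,VF)=\{m\in VF:1\otimes m\in (VF)^\lambda\}.$$
We show that $A(F)\to A'(F)$ is bijective whenever $F$ is an iterated extension of objects $\nabla_\mu\langle n\rangle$ with $n+\ell(\mu)$ of constant parity. By Lemma 3.1 this includes $F=\mathcal B_{\mathbf y}$.

For a single factor, the claim is (M2). Otherwise take a triangle $F'\to F\to F''\to$ in which $F'$ and $F''$ have fewer factors. By (M3), the connecting maps for $A$ and for $V$ join modules of opposite parity, so they vanish. The functor $\mathrm{Hom}^\bullet(R_\lambda,-)$ is left exact. We therefore have a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}0&\to&A(F')&\to&A(F)&\to&A(F'')&\to&0\\ &&\downarrow&&\downarrow&&\downarrow\\ 0&\to&A'(F')&\to&A'(F)&\to&A'(F'').\end{array}$$
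The outer vertical maps are bijective by induction on the number of factors. Hence so is the middle one.

*Inductive step.* Assume the claim for $\mathbf x$, and consider $\mathcal B_{\mathbf xs}=\Xi_s\mathcal B_{\mathbf x}$.

Suppose $f:\Xi_s\mathcal B_{\mathbf x}\to\mathcal B_{\mathbf y}\langle n\rangle$ satisfies $Vf=0$. Then $V\Xi_sf=0$ by (M4). The adjoint morphism $\mathcal B_{\mathbf x}\to\mathcal B_{\mathbf ys}\langle n\rangle$ is the unit followed by $\Xi_sf$, so $V$ kills it too. By induction it is zero, and hence $f=0$. This proves injectivity.

Next, Lemma 2.1, the inductive hypothesis and adjunction give
$$\dim\mathrm{Hom}^d(M_{\mathbf xs},M_{\mathbf y})\le\dim\mathrm{Hom}^d(M_{\mathbf x},M_{\mathbf ys})=\dim\mathrm{Hom}^d(\mathcal B_{\mathbf x},\mathcal B_{\mathbf ys})=\dim\mathrm{Hom}^d(\mathcal B_{\mathbf xs},\mathcal B_{\mathbf y}).$$
These dimensions are finite, so the injection is a bijection. ∎

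## 4. The constructible model

Take $\mathsf D=D^b_{\check I}(\mathrm{Gr},k)$ and $\langle1\rangle=[-1]$. Let $\mathbf 1$ be the skyscraper at $L_0$. We have $R=H^\bullet_{\check I}(\mathrm{pt})=H^\bullet_{\check T}(\mathrm{pt})$.

**The functors.** Let $j_w$ be the inclusion of the orbit of $w$ in the affine flag variety, and put
$$FT_w=j_{w^{-1}*}k[\ell(w)]\star F.$$
It is standard that the kernels $j_{w*}k[\ell(w)]$ multiply when lengths add and have inverses $j_{w^{-1}!}k[\ell(w)]$ (cf. [Ac21, Chapter 7]). So this defines a right action of $\mathbb B$, and
$$\nabla_\lambda=i_{-\lambda*}k[\ell(\lambda)],\qquad\Delta_\lambda=i_{-\lambda!}k[\ell(\lambda)].$$
For finite $s$ we have $\mathbf 1\,T_s=H^\bullet(\mathbb A^1)\otimes\mathbf 1[1]=\mathbf 1[1]$.

For a simple $s$, let $\check P=\check I\sqcup\check I\dot s\check I$ be the corresponding parahoric subgroup, and put $\Xi_sF=k_{\check P/\check I}[1]\star F$. The decomposition $\check P/\check I=\mathbb P^1=\mathrm{pt}\sqcup\mathbb A^1$ gives the triangles (1). Also $\Xi_s=\pi^*\pi_*[1]$ for the $\mathbb P^1$-fibration $\pi:[\check I\backslash\mathrm{Gr}]\to[\check P\backslash\mathrm{Gr}]$. This functor is self-adjoint because $\pi^!=\pi^*[2]$. Thus (M1) holds.

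**The functor $V$.** Put $VF=H^\bullet_{\check I}(\mathrm{Gr},F)=H^\bullet_{\check T}(\mathrm{Gr},F)$. Restriction to fixed points gives an isomorphism
$$K\otimes_R VF\ \xrightarrow{\ \sim\ }\ \bigoplus_\lambda K\otimes_R H^\bullet_{\check T}(\{L_{-\lambda}\},F).$$
Indeed, it suffices to check this on the generators $\Delta_\lambda$. There the map is multiplication by the Euler class of the cell $\mathrm{Gr}_{-\lambda}$. That class is a product of elements $h_\beta$, so it is nonzero.

We give the summand indexed by $\lambda$ the weight $\lambda$. Axioms (M2) and (M3) now follow from adjunction and the contractibility of the cells.

**Proof of (M4).** Suppose $M=VF$ is free. Let $Y=\check P\times^{\check I}\mathrm{Gr}$, with action map $a:Y\to\mathrm{Gr}$. Let $\tilde F$ be the $\check P$-equivariant complex on $Y$ induced from $F$. Then $\Xi_sF=a_*\tilde F[1]$.

Let $Y_1$ and $Y_s$ be the fibres of $Y\to\mathbb P^1$ over the two $\check T$-fixed points. The map $a$ identifies $(Y_1,\tilde F)$ with $(\mathrm{Gr},F)$, and $(Y_s,\tilde F)$ with $(\mathrm{Gr},\dot s_*F)$. Transport by $\dot s$ identifies $H^\bullet_{\check T}(\mathrm{Gr},\dot s_*F)$ with $Ms$, weights included, because $\dot sL_{-\lambda}=L_{-(\lambda\cdot s)}$. Restriction to the two fibres therefore gives a natural map
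$$\mathrm{res}:H^\bullet_{\check T}(Y,\tilde F)\to M\oplus Ms.$$
It preserves weights, since it comes from a morphism of complexes $a_*\tilde F\to F\oplus\dot s_*F$.

The complement of either fibre is $\check T$-equivariantly the product of $\mathbb A^1$ with the other fibre, and $\tilde F$ is constant along $\mathbb A^1$. Hence there is a Gysin exact sequence
$$M\langle2\rangle\xrightarrow{\ c\ }H^\bullet_{\check T}(Y,\tilde F)\to Ms.$$
Here $c$ is pushforward from $Y_1$, the second map is restriction to $Y_s$, and $\mathrm{res}\,c(m)=(\pm h_sm,0)$.

Each $m'\in M=H^\bullet_{\check P}(Y,\tilde F)$ also gives a $\check T$-equivariant class $\tilde m'$. This class is invariant under $\dot s\in\check P$, so $\mathrm{res}\,\tilde m'=(m',m')$.

By exactness every class has the form $\tilde m'+c(m)$, and its restriction is $(m'\pm h_sm,\,m')$. As $M$ is torsion-free, $\mathrm{res}$ is injective, with image $\theta_sM\langle1\rangle$. This is (M4). ∎

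## 5. The coherent model

Take $\mathsf D=D(\tilde{\mathfrak g})$ and $\mathbf 1=\mathcal O$, with the action (A). The ring $R$ acts through the smooth $G$-invariant map
$$\nu:\tilde{\mathfrak g}\to\mathfrak t^*,\qquad(\zeta,gB)\mapsto(g^{-1}\zeta)|_{\mathfrak t},$$
whose zero fibre is $\tilde{\mathcal N}$. By (A), $i^*\Delta_\lambda\cong\Delta^\lambda$ and $i^*\nabla_\lambda\cong\nabla^\lambda$.

### 5.1 From $\tilde{\mathfrak g}$ to $\tilde{\mathcal N}$

**Lemma 5.1.** *Suppose $\mathrm{Hom}^\bullet(i^*F,i^*F'[j])=0$ for $j\ne0$. Then $\mathrm{Hom}^\bullet(F,F'[j])=0$ for $j\neq0$, the $R$-module $\mathrm{Hom}^\bullet(F,F')$ is free, and $i^*$ induces an isomorphism*
$$k\otimes_R\mathrm{Hom}^\bullet(F,F')\cong\mathrm{Hom}^\bullet(i^*F,i^*F').$$

*Proof.* A basis $y_1,\dots,y_d$ of $\mathfrak t$ is a regular sequence on $\tilde{\mathfrak g}$ cutting out $\tilde{\mathcal N}$. Put
$$H^j_a=\mathrm{Hom}^\bullet\bigl(F,\ F'\otimes\mathcal O/(y_1,\dots,y_a)[j]\bigr).$$
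By adjunction, $H^j_d=\mathrm{Hom}^\bullet(i^*F,i^*F'[j])$. The grading of each $H^j_a$ is bounded below, because $\tilde{\mathfrak g}$ has a finite $\mathbb G_m$-stable affine cover with nonnegatively graded coordinate rings. There are exact sequences
$$H_a^{j-1}\to H^j_{a-1}\langle2\rangle\xrightarrow{\ y_a\ }H^j_{a-1}\to H^j_a\to H^{j+1}_{a-1}\langle2\rangle.$$

If $H^j_a=0$, then $y_a$ is surjective on $H^j_{a-1}$, so $H^j_{a-1}=0$. By descending induction, $H^j_a=0$ for all $a$ and all $j\neq0$. It follows that $y_a$ is injective on $H^0_{a-1}$, with cokernel $H^0_a$. Thus $y_1,\dots,y_d$ is a regular sequence on $H^0_0$ with quotient $H^0_d$, which proves the lemma. ∎

### 5.2 The functor $V$

Choose root subgroups $u_\beta$ and root vectors $E_\beta$ satisfying the usual formulas
$$\begin{aligned}
\mathrm{Ad}(u_\beta(x))E_{-\beta}&=E_{-\beta}+xh_\beta-x^2E_\beta,\\
\mathrm{Ad}(u_\beta(x))y&=y-x\beta(y)E_\beta&&(y\in\mathfrak t),\\
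\mathrm{Ad}(u_\beta(x))E_\gamma&\in E_\gamma+\textstyle\sum_{j>0}\mathfrak g_{\gamma+j\beta}&&(\gamma\ne-\beta).
\end{aligned}\tag{4}$$

Regard $\mathfrak t^*\subset\mathfrak g^*$ as the forms vanishing on all root spaces. Let $e\in\mathfrak g^*$ take the value 1 on $E_\alpha$ for each simple root $\alpha$, and vanish on $\mathfrak t$ and on all other root spaces. Define a section of $\nu$ by
$$\sigma:\mathfrak t^*\to\tilde{\mathfrak g},\qquad\sigma(\xi)=(e+\xi,B).$$

Let $2\rho^\vee$ be the sum of the positive coroots. The element $((2\rho^\vee)(z)^{-1},z)$ of $G\times\mathbb G_m$ sends $\sigma(\xi)$ to $\sigma(z^{-2}\xi)$. This action makes
$$VF=H^0(\sigma^*F)$$
a graded $R$-module, and $V$ is $R$-linear and cohomological. To define weights we use the following lemma.

**Lemma 5.2.** *Let $\xi\in\mathfrak t^*(K)$ satisfy $\xi(h_\beta)\ne0$ for every root $\beta$. Then $n\mapsto n\xi$ is a bijection from $U(K)$ to $\xi+(\mathfrak g/\mathfrak b)^*(K)$. In particular, there is a unique $n_\xi\in U(K)$ with $n_\xi\,\xi=e+\xi$.*

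*Proof.* The target is $U$-stable and has coordinates $\zeta(E_\beta)$ for $\beta>0$. By (4), $u_{-\beta}(y)$ adds $y\,\xi(h_\beta)$ to the coordinate indexed by $\beta$. It fixes the other coordinates whose height is at most that of $\beta$.

Order the positive roots $\beta_1,\dots,\beta_N$ by nondecreasing height. The $j$-th coordinate of $u_{-\beta_N}(y_N)\cdots u_{-\beta_1}(y_1)\xi$ is then $y_j\,\xi(h_{\beta_j})$ plus a polynomial in $y_1,\dots,y_{j-1}$. Such a triangular map is bijective. ∎

Let $\eta\in\mathfrak t^*(K)$ be the generic point. Then $K\otimes_RVF$ is $H^0$ of the fibre of $F$ at $\sigma(\eta)$. For $t\in T_K$, the element $n_\eta tn_\eta^{-1}$ of $B_K$ fixes $\sigma(\eta)$, so $T_K$ acts on this fibre. Its weight spaces make $VF$ an object of $\mathcal A$.

### 5.3 The rank one computation

**Proposition 5.3.** *Let $s$ be a finite simple reflection. Then (M4) holds for $s$. Moreover, $V(FT_s^{-1})\cong(VF)s\langle1\rangle$, naturally in $F\in\mathsf D$.*

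*Proof.* Write $s=s_\alpha$, $u=u_\alpha$, $h=h_\alpha$ and $M=VF$.

*Step 1: the correspondence over the section.* If $\gamma\neq-\alpha$ is a root and $j>0$, then $\gamma+j\alpha$ is neither zero nor a simple root. So (4) gives
$$u(x)^{-1}(e+\xi)=e+(\xi-x\alpha)+x\,(\xi(h)-x)\,E_{-\alpha}^*,\tag{5}$$
where $E^*_{-\alpha}$ is the coordinate form of $E_{-\alpha}$.

The scheme $\mathcal Z$ is a Cartier divisor in the $\mathbb P^1$-bundle $\tilde{\mathfrak g}\times_{G/P}G/B$ over $\tilde{\mathfrak g}$. Its equation is $\zeta(\mathrm{Ad}(g')E_{-\alpha})=0$. Over $\sigma(\xi)$ the fibre of the bundle is $P/B=\{u(x)B\}\sqcup\{\dot sB\}$. The divisor misses $\dot sB$, because $e(E_\alpha)=1$. Hence $\pi_1$ is finite and flat near the image of $\sigma$.

By (5), the base change of $\pi_1$ along $\sigma$ is
$$q_1:Z=\mathrm{Spec}\,R[x]/(x(h-x))\to\mathfrak t^*,$$
and $\pi_2$ restricts to the map
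$$(\xi,x)\mapsto u(x)\cdot\sigma(q_2(\xi,x)),\qquad\text{where } q_2(\xi,x)=\xi-x\alpha.$$
These formulas are $\mathbb G_m$-equivariant, with $x$ in degree 2. The involution $(\xi,x)\mapsto(\xi-x\alpha,-x)$ of $Z$ exchanges $q_1$ and $q_2$. So $\mathcal O(Z)$ is free with basis $1,x$ for both $R$-module structures.

*Step 2: the module.* Base change and the $G$-equivariance of $F$ give
$$\sigma^*\pi_{1*}\pi_2^*F\cong q_{1*}q_2^*\sigma^*F.$$
Since $q_{1*}q_2^*$ is exact,
$$V(\Xi_sF)\langle1\rangle=\mathcal O(Z)\otimes_{q_2^*,R}M=(1\otimes M)\oplus(x\otimes M).$$
The scheme $Z$ has two components, $x=0$ and $x=h$. On them $q_2$ is the identity and $s$, respectively. Restriction to the components gives an $R$-linear map
$$\mathrm{res}:V(\Xi_sF)\langle1\rangle\to M\oplus Ms,\qquad 1\otimes m+x\otimes m'\mapsto(m,\ m-hm').\tag{6}$$

*Step 3: the map (6) preserves weights.* By (5), the element $g=n_\eta^{-1}u(h)\,n_{s\eta}$ of $G(K)$ sends $s\eta$ to $\eta$. We claim that $g$ normalizes $T$ and represents $s$.

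Since $h\ne0$, we have $g\in P\smallsetminus B$. So we can write $g=u_{-\alpha}(y)\,\dot s\,n$, with $y\in K$, $n\in U(K)$ and $\dot s$ a representative of $s$. Then
$$\dot s\,n(s\eta)=u_{-\alpha}(-y)\eta.$$
Evaluating at $E_\alpha$ gives $0=-yh$, so $y=0$. Then $n$ fixes $s\eta$, so $n=1$ by Lemma 5.2. This proves the claim.

Over $K$, the map (6) identifies $K\otimes V(\Xi_sF)$ with the sum of $H^0$ of the fibres of $F$ at $\sigma(\eta)$ and $\sigma(s\eta)$. The second identification uses $u(h)^{-1}$. An element $t\in T_K$ therefore acts on the first summand through $n_\eta tn_\eta^{-1}$, and on the second through
$$u(h)^{-1}\,n_\eta tn_\eta^{-1}\,u(h)=n_{s\eta}\,s(t)\,n_{s\eta}^{-1}.$$
The pair $(\sigma(s\eta),n_{s\eta})$ is obtained from $(\sigma(\eta),n_\eta)$ by applying the automorphism $s$ of $K$. Hence the copy of $M^\lambda$ in the second summand has weight $s\lambda=\lambda\cdot s$, as required.

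*Step 4: conclusion.* If $M$ is free, (6) is injective with image $\theta_sM\langle1\rangle$. This is (M4).

For arbitrary $F$, the map $\Xi_sF\to F\langle-1\rangle$ of (1) induces the first component of (6). This component is surjective, both for $F$ and for $F[-1]$. So $V(FT_s^{-1})$ is its kernel, namely $(x\otimes M)\langle-1\rangle\cong Ms\langle1\rangle$. ∎

### 5.4 The axioms

For dominant $\lambda$ we have $\ell(t_\lambda)=\langle\lambda,2\rho^\vee\rangle$. The group $B$ acts on the fibre of $\mathcal O(\lambda)$ over the base point by $\lambda$. Hence
$$V(F\otimes\mathcal O(\lambda))\cong(VF)t_\lambda\langle-\ell(t_\lambda)\rangle.$$
Together with Proposition 5.3, this covers a set of generators of $\mathbb B$. Composing and inverting, we obtain natural isomorphisms
$$V(Fb)\cong(VF)\,\bar b\,\langle-\ell(b)\rangle\qquad(b\in\mathbb B).\tag{7}$$

**(M2) and (M3).** We have $V\mathbf 1=R_0$, and $V(\mathbf 1[j])=0$ for $j\ne0$. By (7), $V\nabla_\mu\cong R_\mu\langle-\ell(\mu)\rangle$, and $V(\nabla_\mu[j])=0$ for $j\neq0$. The assertions about $\mathrm{Hom}^\bullet$ follow from (2) and Lemma 5.1.

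**(M1) for finite $s$.** Only self-adjointness is not contained in (A). The $\mathbb P^1$-bundle of Step 1 has relative canonical sheaf $\mathcal O(-\alpha)$, pulled back from its second factor. The equation of $\mathcal Z$ is linear in $\zeta$, and shows that the ideal sheaf of $\mathcal Z$ is $\mathcal O(-\alpha)\langle2\rangle$. The adjunction formula gives $\pi_1^!=\pi_1^*\langle-2\rangle$. So the right adjoint of $\Xi_s$ is $\pi_{2*}\pi_1^*\langle-1\rangle$, which is $\Xi_s$ by the symmetry of $\mathcal Z$.

**Affine $s$.** There are a finite simple reflection $t$ and an element $b\in\mathbb B$ with $T_s=bT_tb^{-1}$. This observation is from [Ri10, Lemma 6.1.2], and the proof is short.

- If the component containing $s$ has type $E_8$, $F_4$ or $G_2$, then $s$ is joined to some $t$ by a simple bond. Take $b=T_tT_s$.
- Otherwise that component of the affine diagram has a second special node $t$. Since the derived group is simply connected, $s=\omega t\omega^{-1}$ for some $\omega\in\Omega$. Take $b=T_\omega$.

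Define $\Xi_sF=(\Xi_t(Fb))b^{-1}$. Self-adjointness and the triangles (1) carry over by conjugation. Axiom (M4) follows from (7), Proposition 5.3 and (3).

Thus $D(\tilde{\mathfrak g})$ is a model.

## 6. Proof of the theorem

Write $\mathcal B^{\rm top}_{\mathbf x}$ and $\mathcal B^{\rm coh}_{\mathbf x}$ for the objects $\mathcal B_{\mathbf x}$ in the two models. In each model, fix isomorphisms $V\mathcal B_{\mathbf x}\cong M_{\mathbf x}$. Proposition 3.2 gives isomorphisms of graded $R$-modules, compatible with composition:
$$\mathrm{Hom}^\bullet(\mathcal B^{\rm top}_{\mathbf x},\mathcal B^{\rm top}_{\mathbf y})\cong\mathrm{Hom}^\bullet(M_{\mathbf x},M_{\mathbf y})\cong\mathrm{Hom}^\bullet(\mathcal B^{\rm coh}_{\mathbf x},\mathcal B^{\rm coh}_{\mathbf y}).\tag{8}$$
Let $\mathcal E_{\mathbf x}$ be $\mathcal B^{\rm top}_{\mathbf x}$ with its equivariance forgotten, and let $\mathcal T_{\mathbf x}=i^*\mathcal B^{\rm coh}_{\mathbf x}$.

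**Objects.** By Lemma 3.1, $\mathcal T_{\mathbf x}$ is tilting, and its multiplicities are given by the two lists of that lemma.

On the constructible side, both $i_{-\lambda}^*\Delta_\mu\langle n\rangle$ and $i_{-\lambda}^!\nabla_\mu\langle n\rangle$ equal $k[\ell(\lambda)-n]$ if $\mu=\lambda$, and vanish otherwise. The parity condition in Lemma 3.1 therefore splits the long exact sequences of stalks and costalks. So $\mathcal E_{\mathbf x}$ is a parity complex. Moreover, the two dimensions in part 2 of the theorem count the occurrences of $(\lambda,m)$ in the same two lists. Thus the formulas of part 2 hold for the pair $(\mathcal E_{\mathbf x},\mathcal T_{\mathbf x})$.

If $\mathbf x$ is a reduced expression for $w_\lambda$, then Lemma 3.1 and (C) give
$$\mathcal E_{\mathbf x}\cong\mathcal E_{-\lambda}\oplus\bigl(\text{a sum of shifts of objects }\mathcal E_{-\mu}\text{ with }\ell(\mu)<\ell(\lambda)\bigr).\tag{9}$$

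**Morphisms.** By (2), Lemma 5.1 applies to $\mathcal B^{\rm coh}_{\mathbf x}$ and $\mathcal B^{\rm coh}_{\mathbf y}$. It gives
$$\mathrm{Hom}^\bullet(\mathcal T_{\mathbf x},\mathcal T_{\mathbf y})=k\otimes_R\mathrm{Hom}^\bullet(\mathcal B^{\rm coh}_{\mathbf x},\mathcal B^{\rm coh}_{\mathbf y}).$$
By Lemma 3.1, $\mathrm{Hom}^\bullet(\mathcal E_{\mathbf x},\mathcal E_{\mathbf y})$ is concentrated in degrees of one parity. So the Leray spectral sequence
$$R\otimes_k\mathrm{Hom}^\bullet(\mathcal E_{\mathbf x},\mathcal E_{\mathbf y})\Rightarrow\mathrm{Hom}^\bullet(\mathcal B^{\rm top}_{\mathbf x},\mathcal B^{\rm top}_{\mathbf y})$$
degenerates, and forgetting equivariance gives
$$\mathrm{Hom}^\bullet(\mathcal E_{\mathbf x},\mathcal E_{\mathbf y})=k\otimes_R\mathrm{Hom}^\bullet(\mathcal B^{\rm top}_{\mathbf x},\mathcal B^{\rm top}_{\mathbf y}).$$

Applying $k\otimes_R-$ to (8) now defines a fully faithful functor $\mathcal E_{\mathbf x}[n]\mapsto\mathcal T_{\mathbf x}\langle-n\rangle$. Extend it to direct sums and direct summands. By (9), this gives a fully faithful functor $\Theta:\mathrm{Parity}\to\mathrm{Tilt}$ satisfying part 1.

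**Part 2.** The formulas are additive in $\mathcal E$, are compatible with shifts, and hold for every $\mathcal E_{\mathbf x}$. By (9) and induction on $\ell(\lambda)$, they hold for every $\mathcal E_{-\lambda}$. Hence they hold for all $\mathcal E$.

**Part 3.** Since $\Theta$ is fully faithful, $\Theta\mathcal E_{-\lambda}$ is an indecomposable tilting object. By part 2, it has $\Delta^\lambda$ once as a standard factor. Its other standard factors are $\Delta^\mu\langle n\rangle$ with $\mathrm{Gr}_{-\mu}$ in the boundary of $\mathrm{Gr}_{-\lambda}$, that is, with $w_\mu<w_\lambda$. Hence $\Theta\mathcal E_{-\lambda}\cong\mathcal T^\lambda$.

Every indecomposable tilting object is therefore in the essential image, so $\Theta$ is an equivalence. ∎
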